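\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof that uniform attachment trees\\ share a large subtree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"aumler, Kerriou, Lodewijks, Martin, Powierski, R\'acz, and Sridhar proved that two independent uniform attachment trees on $n$ vertices have, with high probability, a common subtree with at least $n^{0.83}$ vertices. We give a short proof of this theorem, which also raises the exponent to $0.84$. A branching inequality reduces the theorem to a bound on an expectation at a single time. That bound follows by cutting each tree into five pieces and taking a Laplace transform. The proof uses no large deviation estimates and no correlation estimates.
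\end{abstract}

\section{Introduction}\label{sec:intro}

The uniform attachment (UA) tree $T_n$, or random recursive tree, is grown from a single root by adding $n-1$ vertices one at a time, each joined to a uniformly chosen earlier vertex. Let $T_n$ and $T_n'$ be independent UA trees, and let $X_n$ be the largest number of vertices in a tree that is isomorphic both to a subtree of $T_n$ and to a subtree of $T_n'$.

The study of $X_n$ was begun by B\"aumler et al.~\cite{source}. Their main theorem states that $X_n\ge n^{0.83}$ with high probability, that is, with probability tending to $1$ as $n\to\infty$. They first pair the children of matched vertices in order of birth, which gives the exponent $2(\sqrt2-1)=0.828\ldots$, and then improve the pairing by switching sibling subtrees throughout both trees. To analyze the result they count vertices with prescribed Ulam--Harris statistics, compute three large deviation rate functions, and prove a second moment bound that rests on an optimization in three variables. The purpose of this paper is to reach their conclusion without these steps.

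\subsection{Main result}\label{sec:result}

\begin{theorem}\label{thm:main}
With high probability, $X_n\ge n^{0.84}$.
\end{theorem}

This contains \cite[Theorem~1.1]{source}. The proof is shorter because it never follows a particular matching deep into the trees. We run the two trees in continuous time, stop them at \emph{different} times $s$ and $t$, and consider the expected size $M(s,t)$ of the \emph{optimal} common subtree that matches root to root. There are three steps.
\begin{enumerate}
\item Each matched pair of vertices starts a fresh copy of the problem. Together with symmetry, this gives $M(s,t)^2\le M(s+t,s+t)$.
\item One switch, made at the root, shows that a Laplace transform $\Phi$ of $M$ satisfies $\Phi\ge c\,\Phi$ with $c>1$. Hence $\Phi$ is infinite, and by the first step $M(t_0,t_0)>\e^{0.84t_0}$ for some $t_0$.
\item At the times $t_0,2t_0,\ldots$, the size of the optimal common subtree dominates a Galton--Watson process of mean $M(t_0,t_0)$ that cannot die out. This turns the bound on the expectation into a bound with high probability.
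\end{enumerate}

\subsection{Open problems and future directions}

Put $\gamma:=\sup_{t>0}t^{-1}\log M(t,t)$, so that $0.84<\gamma\le1$. The argument of Section~\ref{sec:whp} gives $X_n\ge n^{\gamma-\varepsilon}$ with high probability for every $\varepsilon>0$. The conjecture of~\cite{source} that $X_n=n^{1-o(1)}$ would therefore follow from $\gamma=1$. We do not determine $\gamma$. A natural way to look for better lower bounds on it is to reorder more than two children of the root in Section~\ref{sec:switch}.

\subsection{Related work}

The closest work is~\cite{source}, and we take two ideas from it: passing to continuous time, and ordering two siblings according to which has a child first \cite[Section~5.1]{source}. The minimum and maximum in~\eqref{eq:tau} below, and their Laplace transforms, also appear there. Our Lemma~\ref{lem:branch} extends the argument of \cite[Section~2]{source}, which enlarges a common subtree by adding leaves. What is new here is the analysis through the function $M(s,t)$. We do not rely on any result of~\cite{source}.

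The exponent $2(\sqrt2-1)$ was found earlier by Baeza-Yates, Casas, D\'iaz, and Mart\'inez~\cite{BCDM} for the expected size of the intersection of two random binary search trees. Aldous~\cite{Aldous} used recursive splitting to construct common subtrees of leaf-labeled binary trees, and his exponent solves an equation of the same kind as our threshold $c=1$. Proving lower bounds through an embedded Galton--Watson process is a classical technique for branching random walks; see Kingman~\cite{Kingman} and Biggins~\cite{Biggins}. For common subtrees of Bienaym\'e trees, which are much smaller, see Angel et al.~\cite{Angel}.

\subsection{Outline}

Section~\ref{sec:prelim} sets up the continuous-time model and proves the branching inequality. Section~\ref{sec:LB} describes the switch, bounds the expectation, and deduces Theorem~\ref{thm:main}.

\section{Technical preliminaries}\label{sec:prelim}

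\subsection{Common rooted subtrees}

An \emph{embedding} of one rooted tree in another is an injective map that sends edges to edges and the root to the root. For finite rooted trees $G$ and $G'$, let $R(G,G')$ be the largest number of vertices in a rooted tree that embeds in both, with $R(G,G'):=0$ if either tree is empty. Adding vertices to $G$ or $G'$ cannot decrease $R$, and $X_n\ge R(T_n,T_n')$.

\begin{observation}\label{obs:glue}
Fix embeddings of a rooted tree $F$ in $G$ and in $G'$, and delete the edges of the two copies of $F$. For $x\in F$, let $G_x$ and $G'_x$ be the resulting components that contain the copies of $x$, rooted at these copies. Then
\[
R(G,G')\ge\sum_{x\in F}R(G_x,G'_x).
\]
\end{observation}

\begin{proof}
Since $G$ has no cycles, the trees $G_x$ are pairwise disjoint, and likewise so are the $G'_x$. At each $x\in F$, attach by its root a largest rooted tree that embeds in $G_x$ and $G'_x$. The resulting tree embeds in $G$ and in $G'$.
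\end{proof}

\subsection{Yule trees and a branching inequality}

A \emph{Yule tree} $A$ starts from a root born at time $0$. From its birth onward, each vertex produces children one after another, and all the waiting times are independent $\mathrm{Exp}(1)$ variables. We write $A(t)$ for the tree at time $t$, and take $A(t)$ to be empty when $t<0$. For $t\ge0$ the number of vertices $|A(t)|$ is geometric with mean $\e^t$ (see~\cite[Chapter~III]{AN}). By lack of memory, all existing vertices are equally likely to be the parent of the next one. So we may take $T_n$ to be $A$ at the moment its $n$th vertex is born.

Let $A$ and $A'$ be independent Yule trees, giving rise to $T_n$ and $T_n'$ in this way. For real $s$ and $t$, define
\[
L(s,t):=R\bigl(A(s),A'(t)\bigr),\qquad M(s,t):=\E[L(s,t)].
\]
Then $M(s,t)=M(t,s)$. We have $1\le L(s,t)\le|A(s)|$ if $s,t\ge0$, and $L(s,t)=0$ otherwise.

\begin{lemma}\label{lem:branch}
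For $s,t,u,v\ge0$, the variable $L(s+u,t+v)$ stochastically dominates $\sum_{j=1}^{L(s,t)}\xi_j$, where the $\xi_j$ are i.i.d.\ copies of $L(u,v)$, independent of $L(s,t)$. Consequently,
\begin{equation}\label{eq:diag}
M(s,t)^2\le M(s+t,s+t).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $A(s)$ and $A'(t)$, and choose a tree $F$ with $L(s,t)$ vertices together with embeddings in both. Each vertex of $A(s)$, with its children born after time $s$ and all their descendants, forms a new Yule tree started at time $s$. These new trees are independent of each other and of the past, and the same holds for $A'$ after time $t$. Apply Observation~\ref{obs:glue} to $F$, $G=A(s+u)$, and $G'=A'(t+v)$. The components $G_x$ and $G'_x$ contain the new trees at the copies of $x$, of ages $u$ and $v$ respectively. This proves the first claim. Taking expectations with $(u,v)=(t,s)$ gives $M(s+t,t+s)\ge M(s,t)M(t,s)=M(s,t)^2$.
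\end{proof}

\section{A lower bound of $n^{0.84}$}\label{sec:LB}

\subsection{Switching two subtrees at the root}\label{sec:switch}

Let $v_1$ and $v_2$ be the first two children of the root $\varnothing$ of $A$, and let $w_j$ be the first child of $v_j$. The birth times of $v_1,v_2,w_1,w_2$ are, respectively,
\[
E_1,\qquad E_1+E_2,\qquad E_1+E_3,\qquad E_1+E_2+E_4,
\]
where $E_1,\ldots,E_4$ are four of the independent waiting times that define $A$.

Deleting the edges of the path $w_1v_1\varnothing v_2w_2$ cuts $A$ into five pieces, one rooted at each vertex of the path. Start the clock of the piece at $\varnothing$ when $v_2$ is born, and start the clocks of the pieces at $v_j$ and $w_j$ when $w_j$ is born. Measured on these clocks, the pieces are built exactly as $A$ is, from five disjoint families of waiting times, none of which contains any of $E_1,\ldots,E_4$. They are therefore independent Yule trees, and they are independent of $(E_1,\ldots,E_4)$.

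The switch is a choice of direction along the path. Name its vertices $x_{-2},x_{-1},x_0,x_1,x_2$ in order, so that $x_0=\varnothing$ and $x_2$ is whichever of $w_1,w_2$ is born first (see Figure~\ref{fig:path}). Let $B_i$ be the piece at $x_i$, measured on its own clock, and let $\tau_i$ be the time at which this clock starts. Thus
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau_0&=E_1+E_2,\\
\tau_1=\tau_2&=E_1+\min\{E_3,E_2+E_4\},\\
\tau_{-1}=\tau_{-2}&=E_1+\max\{E_3,E_2+E_4\}.
\end{aligned}
\end{equation}
The direction depends only on $(E_1,\ldots,E_4)$, so the $B_i$ are still independent Yule trees, independent of the $\tau_i$. Define $x_i'$, $B_i'$, and $\tau_i'$ from $A'$ in the same way.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick,dashed] (-4,0)--(-2,0.5)--(0,1)--(2,0.5)--(4,0);
\foreach \x/\y/\k in {-4/0/-2, -2/0.5/-1, 0/1/0, 2/0.5/1, 4/0/2}{
  \draw[fill=gray!15] (\x,\y) -- ++(-0.7,-1.4) -- ++(1.4,0) -- cycle;
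  \fill (\x,\y) circle (2.5pt);
  \node at (\x,\y+0.35) {$x_{\k}$};
  \node at (\x,\y-1.05) {$B_{\k}$};
}
\end{tikzpicture}
\caption{The five pieces left when the dashed edges are deleted. The root is $x_0$, and the path is directed so that $x_2$ is born before $x_{-2}$.}
\label{fig:path}
\end{figure}

\begin{lemma}\label{lem:pieces}
For all $s,t\ge0$,
\begin{equation}\label{eq:pieces}
M(s,t)\ge\sum_{i=-2}^{2}\E\bigl[M(s-\tau_i,\,t-\tau_i')\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the set of indices $i$ with $x_i\in A(s)$ and $x_i'\in A'(t)$. Parents are born before their children, so $F$ is an interval containing $0$. Viewed as a path rooted at $0$, it embeds in $G=A(s)$ by $i\mapsto x_i$ and in $G'=A'(t)$ by $i\mapsto x_i'$. If $\tau_i\le s$ and $\tau_i'\le t$, then $i\in F$, and the components $G_i$ and $G_i'$ of Observation~\ref{obs:glue} contain $B_i(s-\tau_i)$ and $B_i'(t-\tau_i')$ respectively. For any other $i$, one of these last two trees is empty. Hence
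\[
L(s,t)\ge\sum_{i=-2}^{2}R\bigl(B_i(s-\tau_i),\,B_i'(t-\tau_i')\bigr).
\]
Given $\tau_i$ and $\tau_i'$, the $i$th term has expectation $M(s-\tau_i,t-\tau_i')$.
\end{proof}

\subsection{Lower bound on the expectation}\label{sec:expectation}

\begin{proposition}\label{prop:onetime}
There exists $t_0>0$ such that $M(t_0,t_0)>\e^{0.84t_0}$.
\end{proposition}

\begin{proof}
Suppose not. Then~\eqref{eq:diag} gives $1\le M(s,t)\le\e^{0.42(s+t)}$ for all $s,t\ge0$. So, with $\theta:=0.421$, the integral
\[
\Phi:=\int_0^\infty\!\!\int_0^\infty\e^{-\theta(s+t)}M(s,t)\,\dd s\,\dd t
\]
is positive and finite. Multiply~\eqref{eq:pieces} by $\e^{-\theta(s+t)}$ and integrate. Since $M$ vanishes when either argument is negative, shifting its arguments by $(\tau_i,\tau_i')$ multiplies the integral by $\e^{-\theta(\tau_i+\tau_i')}$. As $\tau_i$ and $\tau_i'$ are i.i.d., Tonelli's theorem yields
\[
\Phi\ge c\,\Phi,\qquad\text{where}\quad c:=\sum_{i=-2}^{2}\bigl(\E[\e^{-\theta\tau_i}]\bigr)^2.
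\]
We obtain a contradiction by checking that $c>1$.

Let $a:=\E[\e^{-\theta E_1}]=1/(1+\theta)$, so that $a^2=0.4952\ldots$. The minimum in~\eqref{eq:tau} exceeds $y\ge0$ with probability $\e^{-y}\cdot(1+y)\e^{-y}$, so it has density $(1+2y)\e^{-2y}$. Its Laplace transform at $\theta$ is therefore
\[
p:=\frac1{2+\theta}+\frac2{(2+\theta)^2}=0.7542\ldots.
\]
The minimum and the maximum are $E_3$ and $E_2+E_4$ in some order, so their Laplace transforms add up to $a+a^2$. That of the maximum is thus $q:=a+a^2-p=0.4446\ldots$. By~\eqref{eq:tau},
\begin{equation}\label{eq:c}
c=a^4+2a^2(p^2+q^2)>0.495^2+2\cdot0.495\cdot(0.754^2+0.444^2)>1.003,
\end{equation}
as required.
\end{proof}

\begin{remark}
Formula~\eqref{eq:c} shows what the switch gains. Without it we would have $p=a$ and $q=a^2$, and $c>1$ would hold exactly when $a^2>1/2$, that is, when $2\theta<2(\sqrt2-1)$. The switch keeps $p+q$ fixed and moves $p$ and $q$ apart, which increases $p^2+q^2$.
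\end{remark}

\subsection{High probability estimates}\label{sec:whp}

We use one textbook result \cite[Section~I.6]{AN}. If $(Z_k)_{k\ge0}$ is a Galton--Watson process with $Z_0=1$ whose offspring distribution has mean $\mu>1$ and finite variance, then $Z_k/\mu^k$ converges almost surely to a limit $W$, and $\p(W=0)$ equals the probability of extinction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_0$ from Proposition~\ref{prop:onetime}, and let $(Z_k)$ have the offspring distribution $L(t_0,t_0)$, whose mean is $\mu=M(t_0,t_0)>\e^{0.84t_0}$. Because $1\le L(t_0,t_0)\le|A(t_0)|$, the variance is finite and extinction is impossible. Hence $W>0$ almost surely, and $\p(Z_k\ge\mu^k/k)\to1$. By Lemma~\ref{lem:branch} and induction on $k$, the variable $L(kt_0,kt_0)$ stochastically dominates $Z_k$. Therefore
\[
\p\bigl(L(kt_0,kt_0)\ge\mu^k/k\bigr)\to1\qquad\text{as }k\to\infty.
\]

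Now choose $k:=\lfloor t_0^{-1}\log(n/\log n)\rfloor$. Markov's inequality gives $\p(|A(kt_0)|>n)\le\e^{kt_0}/n\le1/\log n$, and likewise for $A'$. So with high probability $A(kt_0)\subseteq T_n$ and $A'(kt_0)\subseteq T_n'$. It follows that, with high probability,
\[
X_n\ge L(kt_0,kt_0)\ge\mu^k/k=n^{(\log\mu)/t_0-o(1)}.
\]
Since $(\log\mu)/t_0>0.84$, the right-hand side is at least $n^{0.84}$ for all large $n$.
\end{proof}

\end{document}
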